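\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hb}{\hat\beta}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cov}{\mathbb{C}ov}

\begin{document}

\title[Log-normality in marginally relevant systems]
{A short proof of log-normality\\ in marginally relevant disordered systems}
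\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caravenna, Sun and Zygouras proved that the partition functions of marginally
relevant directed polymers and pinning models have a universal weak disorder
limit, which is log-normal below a critical disorder strength and zero from
that point on. We give a short, self-contained proof for all their models. It
uses no chaos expansion, no hypercontractivity theorem and no local limit
theorem, and it applies to every random walk or renewal process whose replica
overlap is divergent and slowly varying. The main observation is that the
factorization of the partition function over time scales follows from its
second moment, by Jensen's inequality and translation invariance. We also
recover the multi-scale correlations between different starting points.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a disordered system is whether arbitrarily weak disorder
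changes its behavior on large scales. For systems of directed polymer type,
the answer is governed by the expected overlap $R_N$ of two independent paths
of length $N$. Disorder is \emph{marginally relevant} when $R_N$ diverges as a
slowly varying function. The standard examples are the directed polymer on
$\Z^{2+1}$, the polymer on $\Z^{1+1}$ with Cauchy tails, and the pinning model
with tail exponent $1/2$.

Caravenna, Sun and Zygouras \cite[Theorem~2.8]{CSZ17} discovered that these
three models have the same limit. At disorder strength
$\beta_N=\hb/\sqrt{R_N}$, the partition function converges in law to a
log-normal variable if $\hb<1$, and to zero if $\hb\ge1$. Their proof
decomposes each term of a polynomial chaos expansion into multi-scale blocks,
applies the Fourth Moment Theorem to the blocks, and resums the series.

For the simple random walk on $\Z^2$, Caravenna and Cottini \cite{CC22} later
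gave a more direct proof, based on a chaos approximation of the logarithm.
Dunlap and Gu \cite{DG22} obtained the log-normal law within their study of
nonlinear stochastic heat equations. The simplest proof we know, and the closest
to ours, is that of Cosco and Donadini \cite{CD24}, also for the simple random
walk on $\Z^2$. They approximate the partition function by a product of
independent partition functions on successive time scales, and then apply the
central limit theorem. This scheme has since been used for correlated disorder
\cite{CCD25} and at criticality \cite{GT26}.

We keep the scheme of \cite{CD24} and replace both of its technical inputs.

\begin{itemize}
\item \emph{Factorization.} In \cite{CD24} this is proved by a computation with
three replicas, which uses tail bounds and the local limit theorem to control
where the walks are. Here it comes from one inequality, \eqref{eq:key} below.
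It bounds the error by the change in a second moment when a time window is
shifted, and slow variation makes this change negligible. The position of the
walk is never estimated.

\item \emph{Moments.} In \cite{CD24} these are obtained from chaos expansions
and from a refined hypercontractivity theorem \cite[Appendix~B]{CSZ20}. Here a
single recursion gives both the limit of the second moment and the bound of
order $p>2$. It rests on a martingale inequality from \cite{R09}, whose
four-line proof is included.
\end{itemize}

The resulting proof occupies Sections~\ref{sec:mom}--\ref{sec:proof} and quotes
nothing beyond a first course in probability. It covers the three models at
once, and shows that the local limit hypothesis of \cite{CSZ17} can be dropped
from this theorem. Section~\ref{sec:multi} deduces the joint limit for several
starting points \cite[Theorem~2.12]{CSZ17}. The results of \cite{CSZ17} on the
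averaged field and on the stochastic heat equation are not treated here.

Two further ideas are borrowed. Measuring time by the overlap goes back to
\cite{CSZ17}. Erasing the disorder in a time slice in order to factorize a
partition function is a known device in dimension $d\ge3$; see \cite{J23,JL26}.

\section{The models and the results}

\subsection{The models}
The disorder $\omega=(\omega_{n,x})_{n\in\N,\,x\in\Z^d}$ is an i.i.d.\ family
with law $\bbP$. Its entries have mean $0$ and variance $1$, and
$\lambda(\beta):=\log\bbE[e^{\beta\omega_{1,0}}]$ is finite for $|\beta|$ small.
The norm of $L^p(\bbP)$ is written $\|\cdot\|_p$. The path has law $\P$, and is
of one of two kinds.

For the \emph{directed polymer}, $d\ge1$ and the path is a random walk $S$ on
$\Z^d$ with i.i.d.\ increments and $S_0=0$. We set
\[
Z^\omega_{N,\beta}:=\E\Big[e^{\sum_{n=1}^N(\beta\omega_{n,S_n}-\lambda(\beta))}\Big],
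\qquad q_n(x):=\P(S_n=x).
\]
For the \emph{pinning model}, $d=0$ and $\Z^0:=\{0\}$. The path is a renewal
process $\tau\subset\N_0$ with $\tau_0=0$ and i.i.d.\ increments in $\N$. We set
\[
Z^\omega_{N,\beta}:=\E\Big[e^{\sum_{n=1}^N(\beta\omega_{n,0}-\lambda(\beta))\ind_{\{n\in\tau\}}}\Big],
\qquad q_n(0):=u_n:=\P(n\in\tau).
\]
In both cases the \emph{replica overlap} is
\[
R_N:=\sum_{n=1}^N r_n,\qquad\text{where}\qquad r_n:=\sum_{x\in\Z^d}q_n(x)^2\le1 .
\]
The \emph{marginal overlap condition} says that it diverges and is slowly
varying:
\begin{equation}\label{eq:marg}
R_n\to\infty\qquad\text{and}\qquad R_{2n}/R_n\to1\qquad\text{as }n\to\infty .
\end{equation}
The setting of \cite{CSZ17} is more restrictive. We need it only in
Section~\ref{sec:multi}.

\begin{hypothesis}\label{hyp}
We have $R_n\to\infty$, and for some slowly varying function $L$ one of the
following holds.
\begin{itemize}
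\item[(a)] The model is a directed polymer with $d\in\{1,2\}$ and
\[
\sup_{x\in\Z^d}\big|\phi(n)^dq_n(x)-g(x/\phi(n))\big|\to0,
\qquad \phi(n):=(nL(n)^2)^{1/d},
\]
where $g$ is the standard Cauchy ($d=1$) or Gaussian ($d=2$) density.
\item[(b)] The model is a pinning model and $L(n)\sqrt n\,u_n$ has a limit in
$(0,\infty)$.
\end{itemize}
\end{hypothesis}

This hypothesis implies \eqref{eq:marg}. Indeed, in case (a) the probability
densities $y\mapsto\phi(n)^dq_n(\lfloor\phi(n)y\rfloor)$ converge to $g$
uniformly, hence in $L^1$ by Scheff\'e's lemma. Therefore
\begin{equation}\label{eq:L2llt}
\phi(n)^dq_n(\lfloor\phi(n)\,\cdot\,\rfloor)\longrightarrow g\qquad\text{in }L^2(\R^d).
\end{equation}
So in both cases $r_n\sim C/(nL(n)^2)$, and the partial sums of such a sequence
are slowly varying \cite[Proposition~1.5.9a]{BGT}. The simple random walk on
$\Z^2$ also satisfies \eqref{eq:marg}, since $r_n\sim1/(\pi n)$.

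\subsection{Results}
The first theorem contains \cite[Theorem~2.8]{CSZ17}.

\begin{theorem}[Limit of the partition function]\label{th:main}
Consider a directed polymer or a pinning model satisfying \eqref{eq:marg}. Let
$\beta_N:=\hb/\sqrt{R_N}$ with $\hb\in(0,\infty)$. Then
\[
Z^\omega_{N,\beta_N}\xrightarrow[N\to\infty]{d}\bZ_{\hb}:=
\begin{cases}
\exp\big(\sigma_{\hb}\,\mathcal N-\frac12\sigma_{\hb}^2\big)&\text{if }\hb<1,\\
0&\text{if }\hb\ge1,
\end{cases}
\]
where $\mathcal N$ is a standard Gaussian variable and
$\sigma^2_{\hb}:=\log\frac1{1-\hb^2}$. For $\hb<1$ we also have
$\bbE[(Z^\omega_{N,\beta_N})^2]\to\bbE[\bZ_{\hb}^2]=1/(1-\hb^2)$.
\end{theorem}

The second theorem is \cite[Theorem~2.12]{CSZ17}. Let $Z^\omega_{N,\beta}(m,x)$
be the partition function of the path started from $x$ at time $m\le N$. This
is $Z_{N-m,\beta}$ computed in the shifted disorder $(\omega_{m+n,x+y})_{n,y}$.
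For polymers, set $\phi(0):=0$ and
$\phi^{\leftarrow}(y):=\min\{n\in\N_0:\phi(n)\ge y\}$. For pinning, set
$\phi^{\leftarrow}:=0$.

\begin{theorem}[Several starting points]\label{th:multi}
Assume Hypothesis~\ref{hyp} and let $\hb\in(0,1)$. Let
$(m_i,x_i)_{1\le i\le\ell}$ be points depending on $N$, and put
$D_{ij}:=|m_i-m_j|\vee\phi^{\leftarrow}(|x_i-x_j|)$. Suppose that
\[
R_{N-m_i}/R_N\to1\qquad\text{and}\qquad R_{D_{ij}}/R_N\to\zeta_{ij}\in[0,1]
\qquad\text{for all }i,j.
\]
Then $(Z^\omega_{N,\beta_N}(m_i,x_i))_{i\le\ell}$ converges in law to
$(e^{\mathsf Y_i-\Sigma_{ii}/2})_{i\le\ell}$, where $\mathsf Y$ is a centered
Gaussian vector with covariance
\[
\Sigma_{ij}=\log\frac{1-\hb^2\zeta_{ij}}{1-\hb^2}.
\]
\end{theorem}

\section{Heuristics and proof steps}\label{sec:steps}

\subsection{Heuristics}
Measure a time $n$ by its \emph{level} $\beta_N^2R_n$, and keep only the
disorder between levels $s$ and $t$. The partition function then has second
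moment close to $(1-s)/(1-t)$. This expression is multiplicative over adjacent
windows, which suggests that the partition function is a product of independent
factors. If so, it is a geometric Brownian motion in the level.

The obstacle is that the future depends on where the walk is at the cutting
time $a$. To see why this does not matter, look at the variance of the law of
$S_n$ given $S_a$. By translation invariance,
\[
\sum_x\E\big[(q_{n-a}(x-S_a)-q_n(x))^2\big]=r_{n-a}-r_n .
\]
The sum over $n>2a$ telescopes, and is at most $R_{2a}-R_a=o(R_a)$. This uses
no information on the shape of $q_n$. We will apply the same argument directly
to the partition function.

\subsection{Proof steps}
Fix $\hb>0$ and write $\beta=\beta_N$, so that $\beta\to0$. Throughout, $N$ is
large and limits are taken as $N\to\infty$. Define the centered variables
\[
\xi_{n,x}:=e^{\beta\omega_{n,x}-\lambda(\beta)}-1 .
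\]
The disorder met by the path at time $n$ is $\xi_n:=\xi_{n,S_n}$ for polymers,
and $\xi_n:=\xi_{n,0}\ind_{\{n\in\tau\}}$ for pinning. For finite $I\subset\N$
let
\[
W_I:=\prod_{n\in I}(1+\xi_n),\qquad Z_I:=\E[W_I],\qquad Z_n:=Z_{(0,n]},
\]
where intervals are intervals of integers. Thus $Z_N=Z^\omega_{N,\beta_N}$.
We write $Z_I^{m,x}$ for $Z_I$ computed in the disorder shifted by $(m,x)$.

For a fixed path, $W_I$ is positive, has mean one, and depends only on the
disorder at times in $I$. If $I\subset J$, then $Z_I$ is the conditional
expectation of $Z_J$ given that disorder. Hence
\begin{equation}\label{eq:proj}
\|Z_I\|_p\le\|Z_J\|_p,\qquad \|Z_J-Z_I\|_2^2=\bbE[Z_J^2]-\bbE[Z_I^2]
\qquad(I\subset J,\ 1\le p\le3).
\end{equation}
These norms are finite, since $\|Z_J\|_p\le\|1+\xi_{1,0}\|_p^{|J|}$.

A \emph{time} is a sequence $a=(a_N)$ in $\N_0$. It has \emph{level} $s$ if
$\beta_N^2R_{a_N}\to s$. For instance, $0$ has level $0$ and $N$ has level
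$\hb^2$. Every $s\ge0$ is the level of some time, because $R_n$ tends to
infinity with increments at most $1$. By \eqref{eq:marg},
\begin{equation}\label{eq:level}
\text{if $a$ has level $s$, then so do $2a$ and $\lfloor a/2\rfloor$.}
\end{equation}
In particular, $a=o(c)$ whenever $a$ has a lower level than $c$.

Theorem~\ref{th:main} follows from three statements. For the simple random walk
on $\Z^2$, the first two are \cite[Theorem~2.1, Lemma~3.2 and Theorem~2.2]{CD24}.
The third is Lyapunov's theorem in multiplicative form; compare
\cite[Theorem~1.7]{CCD25}.

\begin{proposition}[Moments]\label{pr:mom}
Let $t_0<1$. There are $p\in(2,3]$ and $C<\infty$ such that, for all times
$a,c$ with levels $0\le s<t\le t_0$,
\[
\lim\bbE\big[Z_{(a,c]}^2\big]=\frac{1-s}{1-t},\qquad
\limsup\|Z_{(a,c]}-1\|_p^2\le C(t-s).
\]
\end{proposition}

\begin{proposition}[Key step]\label{pr:key}
If $a,c$ have levels $0<s<t<1$, then
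\[
\|Z_c-Z_a\,Z_{(a,c]}\|_2\to0 .
\]
\end{proposition}

\begin{lemma}[Products of independent factors]\label{lem:clt}
For each $N$, let $(U_k)_{k\le M_N}$ be independent centered random vectors in
$(-1,\infty)^\ell$. Suppose that $\sum_k\Cov(U_k)\to\Sigma$, and that
$\sum_k\bbE|U_k|^p\to0$ for some $p\in(2,3]$. Then
$(\prod_k(1+U_k^i))_{i\le\ell}$ converges in law to
$(e^{\mathsf Y_i-\Sigma_{ii}/2})_{i\le\ell}$, where $\mathsf Y$ is centered
Gaussian with covariance $\Sigma$.
\end{lemma}

\section{Proof of the moment estimates}\label{sec:mom}

The following inequality is the $2$-smoothness of $L^p$; see Rio \cite{R09}.
We include the standard proof.

\begin{lemma}\label{lem:smooth}
Let $p\ge2$ and $X,D\in L^p$ with $\bbE[D\mid X]=0$. Then
\[
\|X+D\|_p^2\le\|X\|_p^2+(p-1)\|D\|_p^2,
\]
with equality if $p=2$.
\end{lemma}

\begin{proof}
The cases $p=2$ and $X\equiv0$ are clear. Otherwise, $h(v):=\bbE|X+vD|^p$ is
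convex and $C^2$ with $h'(0)=0$, so $h\ge h(0)>0$. H\"older's inequality gives
$h''\le p(p-1)h^{1-2/p}\|D\|_p^2$. Hence
$(h^{2/p})''\le\frac2p h^{2/p-1}h''\le2(p-1)\|D\|_p^2$. Integrate twice over
$[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mom}]
Take $\E$ in the telescoping identity
$W_{(a,c]}=1+\sum_{n=a+1}^c\xi_nW_{(n,c]}$. The Markov or renewal property
gives
\begin{equation}\label{eq:first}
Z_{(a,c]}=1+\sum_{n=a+1}^c\sum_{x}q_n(x)\,\xi_{n,x}\,Z^{n,x}_{c-n}.
\end{equation}
The sum converges absolutely in $L^p$, so we may truncate it to finitely many
$x$ and pass to the limit. List the terms by decreasing $n$. They are martingale
differences, because $\xi_{n,x}$ is centered, and neither $Z^{n,x}_{c-n}$ nor
any earlier term involves $\omega_{n,x}$. Put
$\kappa_p:=(p-1)\|\xi_{1,0}\|_p^2$. Applying Lemma~\ref{lem:smooth} term by
term, we get for $y\in\{0,1\}$ and $p\in[2,3]$
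\begin{equation}\label{eq:rec}
\|Z_{(a,c]}-y\|_p^2\le1-y+\kappa_p\sum_{n=a+1}^cr_n\|Z_{c-n}\|_p^2,
\qquad\text{with equality if }p=2 .
\end{equation}
By dominated convergence, $\xi_{1,0}/\beta\to\omega_{1,0}$ in $L^p$. Hence
$\kappa_p/\beta^2\to\gamma_p:=(p-1)\|\omega_{1,0}\|_p^2$. Since
$\gamma_p\to\gamma_2=1$ as $p\downarrow2$, we can choose $p\in(2,3]$ with
$\gamma_pt_0<1$.

\emph{Upper bounds.} By \eqref{eq:proj}, $\|Z_{c-n}\|_p\le\|Z_c\|_p$. So
\eqref{eq:rec} with $a=y=0$ gives $\|Z_c\|_p^2\le1/(1-\kappa_pR_c)$. Then
\eqref{eq:rec} with $y=1$ gives
\[
\|Z_{(a,c]}-1\|_p^2\le\frac{\kappa_p(R_c-R_a)}{1-\kappa_pR_c}
\longrightarrow\frac{\gamma_p(t-s)}{1-\gamma_pt}.
\]
This proves the second claim. The same bound with $p=2$ shows that
$\limsup\bbE[Z_{(a,c]}^2]\le\frac{1-s}{1-t}$.

\emph{Lower bound.} Let $\mu<\infty$ be the infimum of $\liminf\bbE[Z_c^2]$
over all times $c$ of level $t$. In \eqref{eq:rec} with $p=2$, keep only the
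terms with $n\le c':=\lfloor c/2\rfloor$. For these $c-n\ge c'$, and $c'$ has
level $t$. Therefore
\[
\liminf\bbE\big[Z_{(a,c]}^2\big]
\ge1+\liminf\kappa_2(R_{c'}-R_a)\,\bbE[Z_{c'}^2]\ge1+(t-s)\mu .
\]
Taking $a=0$ and the infimum over $c$ yields $\mu\ge1+t\mu$, that is,
$\mu\ge1/(1-t)$. So the right-hand side is at least $\frac{1-s}{1-t}$.
\end{proof}

\section{Proof of the key step}\label{sec:key}

Let $a,c$ have levels $0<s<t<1$. We restart the path at the stopping time
\[
T:=a\quad\text{(polymers)},\qquad T:=\min\big(\tau\cap[a,\infty)\big)\quad\text{(pinning)}.
\]
Choose a time $b\ge a$ of level $s$ such that $\P(T>b)\to0$. For polymers, take
$b=a$. For pinning, such a time is provided by Lemma~\ref{lem:over} below.

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Let $A:=(0,a]$ and $B:=(2b,c]$.

\emph{Step 1: factorization in $L^1$.} Let $Y$ be the conditional
$\P$-expectation of $W_B$ given the path up to time $T$. That part of the path
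determines $W_A$, and $\E[Y]=Z_B$. Therefore
\[
Z_{A\cup B}-Z_AZ_B=\E\big[W_A\,(Y-Z_B)\big].
\]
For a fixed path, $W_A$ is positive, has mean one, and is independent of
$Y-Z_B$. By the triangle inequality and Jensen's inequality,
\begin{equation}\label{eq:key}
\|Z_{A\cup B}-Z_AZ_B\|_1^2\le\big(\E\,\bbE|Y-Z_B|\big)^2
\le\E\,\bbE[Y^2]-\bbE[Z_B^2].
\end{equation}
The path meets no disorder at times in $B$ before $T$, and it starts afresh at
$T$. Hence, with $S_T:=0$ for pinning,
\[
Y=W_{B\cap\{T\}}\;Z^{T,S_T}_{(B-T)\cap\N}.
\]
If $T\le b$, the first factor equals $1$ and $B-T\subset(b,c]$. Translation
invariance of the disorder and \eqref{eq:proj} then give
$\bbE[Y^2]\le\bbE[Z_{(b,c]}^2]$. For any value of $T$ they give
$\bbE[Y^2]\le(1+\kappa_2)\bbE[Z_c^2]$, which is bounded. So \eqref{eq:key} is
at most
\[
\bbE\big[Z_{(b,c]}^2\big]-\bbE\big[Z_{(2b,c]}^2\big]+O\big(\P(T>b)\big).
\]
This tends to $0$ by Proposition~\ref{pr:mom}, since $b$ and $2b$ have the same
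level.

\emph{Step 2: filling the gap.} By \eqref{eq:proj}, independence and
Proposition~\ref{pr:mom}, both $Z_{A\cup B}$ and $Z_AZ_B$ are bounded in $L^p$
for some $p>2$. By H\"older's inequality, their difference therefore tends to
$0$ in $L^2$ as well. It follows that
\[
\lim\bbE[Z_{A\cup B}^2]=\lim\bbE[Z_A^2]\,\bbE[Z_B^2]
=\frac1{1-s}\cdot\frac{1-s}{1-t}=\lim\bbE[Z_c^2].
\]
Now \eqref{eq:proj} shows that $\|Z_c-Z_{A\cup B}\|_2\to0$. Likewise
$\|Z_{(a,c]}-Z_B\|_2\to0$, and this last difference is independent of $Z_A$.
Thus, up to errors that vanish in $L^2$,
\[
Z_c\approx Z_{A\cup B}\approx Z_AZ_B\approx Z_aZ_{(a,c]}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:over}
For the pinning model, there is a time $b\ge a$ of level $s$ with
$\P(T>b)\to0$.
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to prove that $\P(T>b)\to0$ for every time
$b$ of level $s'>s$. Put
\[
F(j):=\sum_{i\ge0}u_iu_{i+j}\ind_{\{i+j\le b\}}
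=\E\Big[\sum_{i\in\tau}u_{i+j}\ind_{\{i+j\le b\}}\Big],
\qquad F^*:=\max_{a\le j\le b}F(j).
\]
By the renewal property at $T$, the terms $i\ge a$ contribute
$\E[F(T+j)]\le\P(T\le b)F^*$ to $F(j)$. For $j=0$, this gives
$R_b-R_a\le F^*$. For $a\le j\le b$, it gives
\[
F^*\le\delta+\P(T\le b)F^*,\qquad\text{where}\qquad
\delta:=\max_{a\le j\le b}\sum_{i<a}u_iu_{i+j}.
\]
Hence $\P(T>b)\le\delta/(R_b-R_a)$. By Cauchy--Schwarz, \eqref{eq:marg} and
$a\to\infty$,
\[
\delta^2\le(1+R_a)\max_{a\le j\le b}(R_{2j}-R_{j-1})=o(R_b^2).
\]
Since $R_b-R_a\sim(1-s/s')R_b$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Fix $\theta\in\R^\ell$ and let $f(v):=\exp(\ii\sum_j\theta_j\log(1+v_j))$. This
function is bounded on $(-1,\infty)^\ell$ and smooth near $0$. So, uniformly in
$v$,
\[
f(v)=1+\ii\,\theta\cdot v-\tfrac12(\theta\cdot v)^2-\tfrac{\ii}2\sum_j\theta_jv_j^2
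+O\big(|v|^2\wedge|v|^p\big).
\]
Thus $\bbE f(U_k)=1+\varepsilon_k$, where $|\varepsilon_k|\le C\,\bbE|U_k|^2$ and
\[
\sum_k\varepsilon_k\longrightarrow
z:=-\tfrac12\,\theta\cdot\Sigma\theta-\tfrac{\ii}2\sum_j\theta_j\Sigma_{jj}.
\]
The assumptions imply that $\max_k|\varepsilon_k|\to0$ and that
$\sum_k|\varepsilon_k|$ is bounded. Hence $\prod_k\bbE f(U_k)\to e^z$, which is
the characteristic function of $(\mathsf Y_j-\frac12\Sigma_{jj})_j$ at $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that, for any value of $\hb$,
\begin{equation}\label{eq:claim}
Z_c\xrightarrow{\ d\ }\bZ_{\sqrt t}\qquad\text{for every time $c$ of level }t\in(0,1).
\end{equation}
Take a partition $0=s_0<\dots<s_M=t$ with mesh $h$, and times
$0=c_0,c_1,\dots,c_M=c$ with these levels. The variables
$U_k:=Z_{(c_{k-1},c_k]}-1$ are independent, centered and bounded in $L^2$.
Proposition~\ref{pr:key} and induction on $M$ give
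\begin{equation}\label{eq:prod}
\Big\|Z_c-\prod_{k=1}^M(1+U_k)\Big\|_2\to0 .
\end{equation}
Proposition~\ref{pr:mom} gives
\begin{equation}\label{eq:sums}
\sum_k\bbE[U_k^2]\to\sum_k\frac{s_k-s_{k-1}}{1-s_k},\qquad
\limsup\sum_k\bbE|U_k|^p\le C^{p/2}h^{p/2-1}.
\end{equation}
As $h\to0$, these two quantities tend to
$\int_0^t\frac{\dd s}{1-s}=\log\frac1{1-t}$ and to $0$ respectively. Let the
mesh tend to $0$ slowly enough with $N$. Then \eqref{eq:prod} still holds, and
Lemma~\ref{lem:clt} with $\ell=1$ yields \eqref{eq:claim}.

If $\hb<1$, take $c=N$ in \eqref{eq:claim}. The convergence of the second moment
is Proposition~\ref{pr:mom} with $a=0$.

If $\hb\ge1$, take a time $c$ of level $t\in(0,1)$, so that $c\le N$ eventually.
Since $Z_c$ is a conditional expectation of $Z_N$, Jensen's inequality gives
\[
\bbE[Z_N\wedge1]\le\bbE[Z_c\wedge1]\longrightarrow\bbE\big[\bZ_{\sqrt t}\wedge1\big]
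\le\bbE\big[\bZ_{\sqrt t}^{1/2}\big]=(1-t)^{1/8}.
\]
Letting $t\uparrow1$ shows that $Z_N\to0$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{th:multi}}\label{sec:multi}

We repeat the last proof with vectors. The only new task is to compute their
covariances. Write $t:=\hb^2$, $Z^i_I:=Z_I^{m_i,x_i}$ and
$\Delta_{ij}:=|m_i-m_j|$. It is enough to find, within any subsequence, a
further one along which the stated convergence holds. We may therefore assume
that each $\Delta_{ij}$ has a level. Call the times $N-m_i$, $\Delta_{ij}$ and
$D_{ij}$ \emph{marked}. Their levels lie in $[0,t]$, and $D_{ij}$ has level
$t\zeta_{ij}$.

\smallskip\noindent\textbf{Step 1: windows.}
Fix a partition $0=s_0<\dots<s_M=t$ that contains the levels of all marked
times. Let $\mathcal E_k$ consist of the marked times of level $s_k$, together
with one arbitrary positive time of that level. By \eqref{eq:level}, if the
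integers $K_N$ tend to infinity slowly enough, the times
\[
a_k:=K_N\max\mathcal E_{k-1},\qquad c_k:=\lfloor\min\mathcal E_k/K_N\rfloor
\qquad(1\le k\le M)
\]
have levels $s_{k-1}$ and $s_k$. By construction $a_k\to\infty$ and
$c_k=o(a_{k+1})$. Moreover, every marked time $e$ satisfies
\begin{equation}\label{eq:dich}
e=o(a_k)\ \text{ if its level is at most }s_{k-1},\qquad
c_k=o(e)\ \text{ otherwise.}
\end{equation}
Let $I_k:=(a_k,c_k]$ and $U_k^i:=Z^i_{I_k}-1$. Apply \eqref{eq:prod} with the
times $0,c_1,\dots,c_{M-1},N-m_i$, and then shrink the $k$-th window to $I_k$.
By \eqref{eq:proj} and Proposition~\ref{pr:mom}, this changes each of the
independent factors by $o(1)$ in $L^2$. Hence
\begin{equation}\label{eq:prod2}
\Big\|Z^\omega_{N,\beta_N}(m_i,x_i)-\prod_{k=1}^M(1+U_k^i)\Big\|_2\to0 .
\end{equation}
The vectors $U_k=(U^i_k)_{i\le\ell}$ are independent for large $N$. Indeed, if
$m_i+I_k$ met $m_j+I_l$ for some $k<l$, we would have
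$a_l/2\le\Delta_{ij}\le c_l$, contradicting \eqref{eq:dich}.

\smallskip\noindent\textbf{Step 2: covariances.}
Fix $i,j,k$ and put $\chi:=\ind_{\{t\zeta_{ij}\le s_{k-1}\}}$. We claim that
\begin{equation}\label{eq:cov}
\Cov(U^i_k,U^j_k)\longrightarrow\chi\,\frac{s_k-s_{k-1}}{1-s_k}.
\end{equation}
Write $\Delta=\Delta_{ij}$, and suppose that $m_i=m_j+\Delta$. If
$c_k=o(\Delta)$, the two windows are disjoint and $\chi=0$, so \eqref{eq:cov}
holds.

Otherwise $\Delta=o(a_k)$. The windows then intersect in $m_i+(a_k,c']$, where
$c':=c_k-\Delta$ has level $s_k$. Given the disorder at these times, $U^i_k$ and
$U^j_k$ are independent. Expand their conditional means by \eqref{eq:first}.
Both expansions involve the same orthogonal variables
$\xi_{m_i+n,x}Z^{m_i+n,x}_{c'-n}$, so
\[
\Cov(U^i_k,U^j_k)=\kappa_2\sum_{n=a_k+1}^{c'}\rho_n\,\bbE[Z_{c'-n}^2],\qquad
\rho_n:=\sum_xq_n(x-x_i)\,q_{n+\Delta}(x-x_j).
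\]
With $r_n$ in place of $\rho_n$, this is the variance of $Z_{(a_k,c']}$, by
\eqref{eq:rec}. In view of Proposition~\ref{pr:mom}, it remains to show that
$\rho_n/r_n\to\chi$ for every sequence $n=n_N\in I_k$. Note that $n\to\infty$
and $\Delta=o(n)$.

For pinning, $D_{ij}=\Delta$, so $\chi=1$, and
$\rho_n/r_n=u_{n+\Delta}/u_n\to1$. For polymers, \eqref{eq:L2llt} and
$\phi(n+\Delta)\sim\phi(n)$ give
\[
\frac{\rho_n}{r_n}=\frac{\int g(y)\,g(y+w)\,\dd y}{\int g(y)^2\,\dd y}+o(1),
\qquad w:=\frac{x_i-x_j}{\phi(n)}.
\]
Recall that $\phi$ is regularly varying with positive index. If $\chi=1$, then
$D_{ij}=o(n)$ by \eqref{eq:dich}. Thus $w\to0$ and the ratio tends to $1$. If
$\chi=0$, then $n=o(D_{ij})$, so $D_{ij}>\Delta$ and
$|x_i-x_j|>\phi(D_{ij}-1)$. Thus $|w|\to\infty$ and the ratio tends to $0$. This
proves \eqref{eq:cov}.

\smallskip\noindent\textbf{Step 3: conclusion.}
Summing \eqref{eq:cov} over $k$ gives a Riemann sum for
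\[
\int_{t\zeta_{ij}}^t\frac{\dd s}{1-s}=\log\frac{1-\hb^2\zeta_{ij}}{1-\hb^2}=\Sigma_{ij}.
\]
The bound on $p$-th moments in \eqref{eq:sums} holds for each coordinate. Let
the mesh tend to $0$ slowly with $N$, and apply Lemma~\ref{lem:clt} to
\eqref{eq:prod2}.\qed

\begin{remark}
For the simple random walk on $\Z^2$, the same proof works with
$\phi(n)=\sqrt n$ when the starting points have the same space-time parity. In
that case $\rho_n=\P(S_{2n+\Delta}=x_i-x_j)$, and the usual local limit theorem
gives $\rho_n/r_n\to\chi$. Points of opposite parity see disjoint sets of
disorder variables.
\end{remark}

\begin{thebibliography}{CCD25}

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels,
\emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem[CC22]{CC22} F. Caravenna and F. Cottini,
Gaussian limits for subcritical chaos,
\emph{Electron. J. Probab.} \textbf{27} (2022). arXiv:2112.08242.

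\bibitem[CSZ17]{CSZ17} F. Caravenna, R. Sun and N. Zygouras,
Universality in marginally relevant disordered systems,
\emph{Ann. Appl. Probab.} \textbf{27} (2017), 3050--3112. arXiv:1510.06287.

\bibitem[CSZ20]{CSZ20} F. Caravenna, R. Sun and N. Zygouras,
The two-dimensional KPZ equation in the entire subcritical regime,
\emph{Ann. Probab.} \textbf{48} (2020), 1086--1127. arXiv:1812.03911.

\bibitem[CCD25]{CCD25} C. Cosco, F. Cottini and A. Donadini,
A central limit theorem for two-dimensional directed polymers with critical
spatial correlation, arXiv:2509.16694.

\bibitem[CD24]{CD24} C. Cosco and A. Donadini,
On the central limit theorem for the log-partition function of 2D directed
polymers, arXiv:2402.14647.

\bibitem[DG22]{DG22} A. Dunlap and Y. Gu,
A forward-backward SDE from the 2D nonlinear stochastic heat equation,
\emph{Ann. Probab.} \textbf{50} (2022), 1204--1253.

\bibitem[GT26]{GT26} Y. Gu and L.-C. Tsai,
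Log log fluctuations of the stochastic heat flow, arXiv:2603.03246.

\bibitem[J23]{J23} S. Junk,
Local limit theorem for directed polymers beyond the $L^2$-phase,
arXiv:2307.05097.

\bibitem[JL26]{JL26} S. Junk and H. Lacoin,
Local limit theorem for directed polymers in a random environment in the full
weak disorder regime, arXiv:2611.02998.

\bibitem[R09]{R09} E. Rio,
Moment inequalities for sums of dependent random variables under projective
conditions, \emph{J. Theoret. Probab.} \textbf{22} (2009), 146--163.

\end{thebibliography}

\end{document}
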